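# Iterated Gilbert mosaics with arbitrary directions and germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-th iterated Gilbert model, rays grow from random germs and stop at their $k$-th collision. Baccelli and Tran proved that, for Poisson germs and finitely many directions, the rescaled model converges to a Poisson line process. We prove convergence in total variation for every non-degenerate direction law. Under mild conditions the rate is $O(k^{-1}\log k)$, which cannot be improved in general, and the approximation holds exactly on windows of radius $o(\sqrt k)$. We also prove a joint central limit theorem for ray lengths. Finally, the same line process is the limit for *every* ergodic germ process if the direction law charges no set of Hausdorff dimension at most $1/3$. The constant $1/3$ is sharp.

## 1. Introduction

### The model

Let $\Phi$ be a stationary simple point process in $\mathbb R^2$ with intensity $\lambda\in(0,\infty)$. Its points are called germs. Each germ receives an independent copy of a random nonempty set $Q\subset S^1$ with at most $M$ elements. At time $0$, one ray starts from the germ in each direction of $Q$ and grows at unit speed. A ray loses a life whenever it crosses an existing trail, and it stops when it has lost $k$ lives.

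Let $\mathcal G_k$ be the closure of the union of the trails, dilated by $\sqrt k$. The case $k=1$, with $\Phi$ Poisson and $Q=\{\pm U\}$ for uniform $U$, is Gilbert's crack model.

Put $\nu(A)=\lambda\,\mathbb E\#(Q\cap A)$. We always assume that $\nu$ is not concentrated on a pair $\{\pm u\}$. Write $[u,v]=|\det(u,v)|$ and
$$g(t,l)=\int_0^t (s\wedge l)\,ds=\int_0^l(t-a)_+\,da .$$
By Lemma 1 below, there is a unique $w:S^1\to(0,\infty)$ with
$$\int [u,v]\,g(w(u),w(v))\,\nu(dv)=1\qquad\text{for all }u\in S^1. \tag{1}$$
Let $\mathcal G_\infty$ be the union of the lines $qv^\perp+\mathbb Rv$, where $(v,q)$ runs through a Poisson process on $S^1\times\mathbb R$ with intensity $\Lambda=w(v)\,\nu(dv)\,dq$.

### Previous results

Baccelli and Tran [1] introduced the model. Their main theorem says that $\mathcal G_k\to\mathcal G_\infty$ on each fixed compact window, provided that $\Phi$ is Poisson, $\nu$ has **finite support**, and $Q$ satisfies a convexity condition. Their proof is an induction over the directions. It locates the undilated ray lengths at $w\sqrt k$ up to an error $k^\varepsilon$. No rate is stated for the mosaic.

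In Section 5 of the arXiv version they ask:

1. whether the fluctuations are Gaussian;
2. what happens for infinitely many directions, in particular for uniform ones;
3. for which non-Poisson germ processes the limit persists.

I know of no later improvement of their theorem. The limit theorems of Schreiber and Soja [8], and the tail and correlation bounds of Ewers and Turova [4], concern $k=1$.

### New results

Let $B(p,r)$ be the closed disc with centre $p$ and radius $r$, and let $B_r=B(0,r)$. Let $\sigma$ be the least distance between two elements of $Q$, with $\sigma=\infty$ if $\#Q=1$. Put
$$d_k(r)=d_{TV}(\mathcal G_k\cap B_r,\ \mathcal G_\infty\cap B_r),\qquad \tau_k(r)=r\,\mathbb E\min\Big(1,\frac r{k\sigma}\Big).$$

**Theorem A.** Let $\Phi$ be Poisson. There are $c,C>0$ such that, for large $k$ and $1\le r\le\sqrt k$,
$$c\,\frac{r^2}k\ \le\ d_k(r)\ \le\ C\min\Big(\frac{r^2\log k}k,\ \frac r{\sqrt k}\Big)+C\tau_k(r).$$
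Moreover:

- (i) For every law of $Q$ and every fixed $r$, $d_k(r)\to0$.
- (ii) If $\mathbb E\sigma^{-1}<\infty$, then $d_k(r_k)\to0$ if and only if $r_k=o(\sqrt k)$.
- (iii) If $\mathbb P(\sigma\le\varepsilon)=O(\varepsilon)$, then $d_k(1)=O(k^{-1}\log k)$. This is the exact order when $Q=\{\pm U,\pm V\}$ with $U,V$ independent and uniform.

The hypotheses of (ii) and (iii) hold whenever $\nu$ has finite support, and whenever $Q=\{\pm U\}$.

**Theorem B.** Let $\Phi$ be Poisson. Fix points $x_1,\dots,x_n$, direction sets $Q_i$, and $u_i\in Q_i$. Add to $\Phi$ the germs $\sqrt k\,x_i$ with direction sets $Q_i$. Let $\mathsf L_i$ be the length, before dilation, of the ray from $\sqrt k\,x_i$ in direction $u_i$. Then
$$\big(\mathsf L_i-w(u_i)\sqrt k\big)_{i\le n}$$
converges in law to a centred Gaussian vector with positive variances. Its covariance is given by (9). If $n=1$, which is the case of a typical ray, then also $\mathbb E\mathsf L_1=w(u_1)\sqrt k+O(k^{-1/2}\log k)$.

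**Theorem C.**

- (i) Suppose $\nu$ vanishes on all Borel sets of Hausdorff dimension at most $1/3$. Then for every ergodic $\Phi$ and every $r$, the set $\mathcal G_k\cap B_r$ converges in law to $\mathcal G_\infty\cap B_r$ for the Hausdorff metric.
- (ii) There is a law $Q=\{\pm U\}$, with $\nu$ vanishing on all Borel sets of dimension less than $1/3$, for which this fails when $\Phi$ is the uniformly shifted lattice $\mathbb Z^2$. Along a subsequence, $\mathbb P(\mathcal G_k\cap B_r=\emptyset)\to1$ for every $r$.

**Example.** For $Q=\{\pm U\}$ with $U$ uniform, (1) gives $w=\sqrt{\pi/(2\lambda)}$. For every ergodic $\Phi$, the limit is the isotropic Poisson line process with length density $\sqrt{2\pi\lambda}$. For Poisson $\Phi$, the typical ray satisfies
$$\mathsf L-\sqrt{\pi k/(2\lambda)}\ \Rightarrow\ N\big(0,\pi/(8\lambda)\big).$$

Theorem A answers the second question above. Theorem B answers a precise form of the first, and Theorem C addresses the third. For laws with $\mathbb E\sigma^{-1}<\infty$, a factor $\log k$ remains between our two bounds on $d_k(1)$. We do not treat the variant of [1] with initial obstacles.

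Two ideas come from [1]: sandwiching collision counts, and sliding a germ along its own line. Domains of dependence appear in [4, 8]. We replace the induction over directions by a contraction in a weighted norm. The main new estimate, Lemma 4, bounds the total effect of inserting a germ. Theorem C(i) uses an incidence theorem of Guth, Solomon and Wang [6].

## 2. Deterministic preliminaries

From now on we work with $k^{-1}\mathcal G_k$, whose germs are $k^{-1/2}\Phi$. A *ray* is a pair $b=(y,v)\in\mathbb R^2\times S^1$. A *star* is a pair $\xi=(y,Q)$, regarded as a set of rays. The rays of the model form a locally finite set $\omega$ with intensity $k\,dy\,\nu(dv)$. Throughout, $k$ is large, and $c,C$ are positive constants independent of $k$.

### Length and reach

Fix $(p,u)\in\mathbb R^2\times S^1$. A ray $(y,v)$ with $[u,v]\ne0$ has coordinates $(z,a)$ defined by
$$y=p-zu-av,\qquad dy=[u,v]\,dz\,da .$$
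Unless stopped, it arrives at $p-zu$ at time $a$. The ray $(p-su,u)$ arrives there at time $s-z$. Writing $L_b$ for the final length of $b$, put
$$\Gamma_{p,u}(s)=\{b: a>0,\ z>0,\ a+z<s\},\qquad H_{p,u}(s)=\#\{b\in\omega\cap\Gamma_{p,u}(s):L_b\ge a\}.$$
The growth rule is
$$L_{(p-su,u)}\ge s\iff H_{p,u}(s)<k .$$
Thus degenerate contacts, such as simultaneous arrivals, cost no life. For Poisson germs they have probability zero.

This rule is a well-founded recursion. To decide the triple $(p,u,s)$, one must decide its *children* $(p-zu,v,a)$, one for each $b\in\omega\cap\Gamma_{p,u}(s)$. The disc $B(p-zu,a)$ lies in the interior of $B(p,s)$. So all descendants come from crossings among finitely many rays, and the third coordinate strictly decreases. For a fixed ray $(x,u)$, the function $t\mapsto H_{x+tu,u}(t)$ is nondecreasing and left-continuous. Hence the rule defines $L_{(x,u)}\in(0,\infty]$ for every ray, whether or not it belongs to $\omega$.

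The function $s\mapsto H_{p,u}(s)$ is also nondecreasing and left-continuous. Define the *reach* $R(p,u)=\sup\{s:H_{p,u}(s)<k\}$. Then
$$L_{(p-su,u)}\ge s\iff R(p,u)\ge s\iff H_{p,u}(s)<k. \tag{2}$$
The recursion also gives the following property.

**Locality.** The event (2) depends only on the stars with germs in the interior of $B(p,s)$. In particular, adding a star at $y$ does not change $L_{(y,v)}$.

By (2) and stationarity, $L_{(x,u)}$ and $R(p,u)$ have the same law.

### The limiting lengths

For $f:S^1\to(0,\infty)$, let $H^f_{p,u}(s)$ be the count obtained by replacing the condition $L_b\ge a$ by $f(v)\ge a$. Its mean is $kF_f(u,s)$, where
$$F_f(u,s)=\int[u,v]\,g(s,f(v))\,\nu(dv).$$
Set $m=\nu(S^1)$ and $\kappa=\min_u\int[u,v]\,\nu(dv)>0$, and put
$$t_0=\sqrt{2/m},\qquad t_1=t_0+\frac1{\kappa t_0},\qquad T=t_1+1,\qquad \theta=\frac m{\kappa t_0}.$$

**Lemma 1.** Equation (1) has a unique measurable positive solution. It is Lipschitz and takes values in $[t_0,t_1]$.

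*Proof.* Since $F_f(u,s)\le ms^2/2$, every solution is at least $t_0$. If $f\ge t_0$, then $\partial_sF_f\ge\kappa t_0$ for $s\ge t_0$. So $F_f(u,\cdot)=1$ has a unique root $\Psi f(u)$, which lies in $[t_0,t_1]$. The same derivative bound shows that $\Psi f$ is Lipschitz uniformly in $f$, and that $\Psi$ is continuous on $C(S^1,[t_0,t_1])$. Schauder's theorem gives a solution.

Let $w,\tilde w$ be two solutions, and put $d(t)=\sup_u|w(u)\wedge t-\tilde w(u)\wedge t|$. If $w(u)<s:=\tilde w(u)\wedge t$, then
$$\kappa t_0(s-w(u))\le F_w(u,s)-1\le F_w(u,s)-F_{\tilde w}(u,s)\le m\int_0^td .$$
By symmetry $d(t)\le\theta\int_0^td$, so $d=0$ by Gronwall's lemma. ∎

Define
$$\gamma(u)=\int[u,v]\,(w(u)\wedge w(v))\,\nu(dv)\ \ge\kappa t_0,$$
$$Kf(u)=\frac1{\gamma(u)}\int[u,v]\,(w(u)-w(v))_+f(v)\,\nu(dv).$$
The gradient $\nabla g(t,l)=(t\wedge l,(t-l)_+)$ is Lipschitz. Therefore
$$F_f(u,s)=1+\gamma(u)\big(s-w(u)+K(f-w)(u)\big)+O\Big(|s-w(u)|^2+\int|f-w|^2d\nu\Big). \tag{3}$$
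Let $h=e^{2\theta(w-t_1)}$, so that $c\le h\le1$. Since $xe^{-2\theta x}\le1/(2\theta)$ for $x\ge0$,
$$Kh\le h/2. \tag{4}$$
Put $w^\pm=w\pm\varepsilon h$. For small $\varepsilon>0$, (3) and (4) give
$$F_{w^+}(u,w^-(u))\le1-c\varepsilon,\qquad F_{w^-}(u,w^+(u))\ge1+c\varepsilon. \tag{5}$$

Write $N^f_{(x,u)}(t)=H^f_{x+tu,u}(t)$, which is nondecreasing in $t$. Call the ray $(x,u)$ *$\varepsilon$-regular* if
$$N^{w^+}_{(x,u)}(w^-(u))<k\le N^{w^-}_{(x,u)}(w^+(u)).$$
This condition involves only the initial configuration.

**Lemma 2.** Suppose the two rays $(p-w^\pm(u)u,u)$, and all rays of $\omega$ with germs in $B(p,T)$, are $\varepsilon$-regular. Then $|R(p,u)-w(u)|\le\varepsilon$.

*Proof.* Call a triple $(p',v,s)$ *correct* if
$$s\le w^-(v)\Rightarrow H_{p',v}(s)<k,\qquad s\ge w^+(v)\Rightarrow H_{p',v}(s)\ge k .$$
If all its children are correct, then $H^{w^-}_{p',v}(s)\le H_{p',v}(s)\le H^{w^+}_{p',v}(s)$. If in addition the ray $(p'-sv,v)$ is regular, monotonicity of $N^f$ shows that the triple is correct. By induction along the recursion, both triples $(p,u,w^\pm(u))$ are correct. Now apply (2). ∎

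## 3. Three estimates for Poisson germs

In Sections 3–5 the stars form a Poisson process $\eta$ with intensity $k\mu$, where $\mu=\lambda\,dy\,\mathbb P(dQ)$. We write $\eta+\xi$ for $\eta$ with a point added, and $D_\xi Y=Y(\eta+\xi)-Y(\eta)$. We use the Mecke formula [7, Chapter 4]:
$$\mathbb E\sum_{\xi\in\eta}f(\xi,\eta)=k\int\mathbb Ef(\xi,\eta+\xi)\,\mu(d\xi).$$
By locality, the added star does not affect the lengths of its own rays.

If $N$ counts the rays in a deterministic set, it is compound Poisson with jumps at most $M$. Bernstein's inequality then gives
$$\mathbb P(|N-\mathbb EN|>x)\le2\exp\Big(-\frac{x^2}{2M(\mathbb EN+x)}\Big).$$

A superscript $S$ means that a deterministic finite set $S$ of stars has been added. Estimates may depend on $\#S$. They are otherwise uniform in $S$, $p$ and $u$.

**Lemma 3 (concentration).** Let $\delta=C_0\sqrt{k^{-1}\log k}$, with $C_0$ large. Then
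$$\mathbb P(|R^S(p,u)-w(u)|>\delta)\le k^{-10},\qquad \mathbb P(R^S(p,u)\ge2jT)\le k^{-10j}\quad(j\ge1).$$

*Proof.* Adding $S$ changes each $N^f$ by at most $M\#S$. By (5) and Bernstein's inequality, a given ray fails to be $\delta$-regular with probability at most $4e^{-ck\delta^2}$. By Mecke, the hypothesis of Lemma 2 fails with probability at most $Cke^{-ck\delta^2}$. This proves the first bound.

If $R^S(p,u)\ge2jT$, the ray from $p-2jTu$ reaches each point $p_i=p-2iTu$ with $0\le i<j$. Hence $R^S(p_i,u)\ge T$ for all these $i$. These $j$ events are independent by locality, and each has probability at most $k^{-10}$. ∎

Let $\mathcal E_p$ be the event that $|L_b-w(v)|\le\delta$ for all $b=(y,v)\in\omega$ with $y\in B(p,T)$. By Mecke and Lemma 3, $\mathbb P(\mathcal E_p^c)=O(k^{-9})$.

**Lemma 4 (insertion).** $\mathbb E|R^S(p,u)-R(p,u)|\le Ck^{-1}\log k$.

*Proof.* For $t\le T$ define the nondecreasing function
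$$d(t)=\sup_{p,u}\mathbb E\,|R^S(p,u)\wedge t-R(p,u)\wedge t| .$$
Fix $p,u,t$, and drop $p,u$ from the notation. Let $\Delta$ count the rays $b\in\omega\cap\Gamma(t)$ for which $\mathbf 1\{L_b\ge a\}\ne\mathbf 1\{L_b^S\ge a\}$. Then
$$|H^S(s)-H(s)|\le\Delta+M\#S\qquad(s\le t).$$
By (2), $L_b\ge a$ means $R(p-zu,v)\ge a$, and likewise with $S$ added. Applying Mecke and integrating first over $a\in(0,t-z)$ gives
$$\mathbb E\Delta\le km\int_0^td(t-z)\,dz. \tag{6}$$

Next we show that $H$ grows steadily. For $t_0/2\le s<s'\le T$, consider the rays with $0<a<t_0/2$ and $s<a+z<s'$. Their expected number is at least $k\kappa t_0(s'-s)/2$. On $\mathcal E_p$, each of them is counted in $H(s')$ but not in $H(s+)$. Cut $[t_0/2,T]$ into intervals of length about $Ck^{-1}\log k$ and apply Bernstein's inequality to each. With probability $1-O(k^{-9})$, simultaneously for all such $s,s'$,
$$H(s')-H(s+)\ge ck(s'-s)-C\log k. \tag{7}$$
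With the same probability bound, $R,R^S\ge t_0/2$.

On these events, suppose that $R\wedge t$ and $R^S\wedge t$ differ, and call them $s<s'$. For $x\in(s,s']$, exactly one of $H(x),H^S(x)$ is less than $k$. So $|H(x)-k|\le\Delta+M\#S$ on this interval, and (7) gives
$$ck(s'-s)\le2\Delta+C\log k .$$
Taking expectations and using (6), we get $d(t)\le Ck^{-1}\log k+C\int_0^td$. Gronwall's lemma bounds $d(T)$, and Lemma 3 removes the truncation at $T$. ∎

**Lemma 5 (bias).** $|\mathbb ER(p,u)-w(u)|\le Ck^{-1}\log k$.

*Proof.* Almost surely the ray $(0,u)$ has finite length and its collision times are distinct. Thus exactly $k$ rays $b=(tu-av,v)$ of $\omega$ satisfy $0<a<t\le L_{(0,u)}$ and $L_b\ge a$. Apply Mecke and (2), and translate by $-tu$. With $\xi_a=(-av,Q)$, this gives
$$1=\lambda\int\mathbb P(dQ)\sum_{v\in Q}[u,v]\iint_{0<a<t}\mathbb P\big(R(0,v)\ge a,\ R^{\xi_a}(0,u)\ge t\big)\,dt\,da .$$
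The integral in $t$ equals $\mathbb E\big[\mathbf 1\{R(0,v)\ge a\}(R^{\xi_a}(0,u)-a)_+\big]$. We remove the superscript $\xi_a$, using Lemma 4 for $a\le2T$ and Lemma 3 for $a>2T$. The result is
$$1=\int[u,v]\,\mathbb E\,g(R(0,u),R(0,v))\,\nu(dv)+O(k^{-1}\log k).$$
Let $f(u)=\mathbb ER(0,u)-w(u)$. Lemma 3 gives $\mathbb E(R(0,u)-w(u))^2\le C\delta^2$, so (3) yields $f+Kf=O(k^{-1}\log k)$ uniformly. By (4), $K$ has norm at most $1/2$ for the norm $\sup|f|/h$. The claim follows. ∎

## 4. Linearisation and proof of Theorem B

For a random field $f(p,u)$ put
$$\mathcal Kf(p,u)=\frac1{\gamma(u)}\int[u,v]\int_0^{(w(u)-w(v))_+}f(p-zu,v)\,dz\,\nu(dv).$$
By (4), $\mathcal K$ has norm at most $1/2$ for the norm $\sup_{p,u}\mathbb E|f(p,u)|/h(u)$. For a star $\xi$ define
$$\chi_{p,u}(\xi)=\frac{\#\{b\in\xi\cap\Gamma_{p,u}(w(u)):a\le w(v)\}}{\gamma(u)},\qquad \psi=\sum_{j\ge0}(-\mathcal K)^j\chi,$$
where $\mathcal K$ acts on the variables $(p,u)$. The series converges uniformly. The function $\psi_{p,u}$ is bounded and vanishes on stars with germs outside $B(p,w(u))$.

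**Proposition 6.** Uniformly in $(p,u)$,
$$\mathbb E\Big|R(p,u)-w(u)+\frac1k\int\psi_{p,u}\,d(\eta-k\mu)\Big|\le Ck^{-3/4}\log k .$$
In particular,
$$\mathbb E|R(p,u)-w(u)|\le Ck^{-1/2}. \tag{8}$$

*Proof.* Put $\beta(p,u)=R(p,u)-w(u)$ and
$$X(p,u)=\frac1k\int\chi_{p,u}\,d(\eta-k\mu)=\frac{H^w_{p,u}(w(u))-k}{k\gamma(u)}.$$
It suffices to prove $\mathbb E|\beta+\mathcal K\beta+X|\le Ck^{-3/4}\log k$ uniformly, and then to invert $I+\mathcal K$.

Fix $(p,u)$ and drop it from the notation. The three terms are bounded in $L^2$. So we may restrict to the event $\mathcal E_p\cap\{|\beta|\le\delta\}$, whose complement has probability $O(k^{-9})$. All errors below are measured in $L^1$ on this event.

*Step 1.* Rays from different stars almost surely have different values of $a+z$. So $H$ has jumps at most $M$, and $H(R)=k+O(1)$.

*Step 2.* Number the rays within each star. This writes $s\mapsto H^w(s)-kF_w(u,s)$ as a sum of $M$ compensated Poisson processes. By Doob's inequality, its oscillation on $|s-w(u)|\le\delta$ has mean $O(\sqrt{k\delta})$. Together with (3), this gives
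$$H^w(R)=k+k\gamma(u)(X+\beta)+O(\sqrt{k\delta}).$$

*Step 3.* We have
$$H(R)-H^w(R)=\sum_{b\in\omega\cap\Gamma(R)}\big(\mathbf 1\{L_b\ge a\}-\mathbf 1\{w(v)\ge a\}\big).$$
Only rays with $|a-w(v)|\le\delta$ contribute. For these rays, the conditions $b\in\Gamma(R)$ and $0<z<w(u)-w(v)$ agree unless $|z-w(u)+w(v)|\le2\delta$. The expected number of exceptions is $O(k\delta^2)$. Up to this error, the sum is $\sum_{\xi\in\eta}f(\xi)$, where
$$f(\xi)=\sum_{b\in\xi}\mathbf 1\{|a-w(v)|\le\delta,\ 0<z<w(u)-w(v)\}\big(\mathbf 1\{R(p-zu,v)\ge a\}-\mathbf 1\{w(v)\ge a\}\big).$$

Integration in $a$ gives $\int f\,d\mu=\gamma(u)\mathcal K\tilde\beta$, where $\tilde\beta$ is $\beta$ truncated to $[-\delta,\delta]$. By Lemma 3, $\mathbb E|\tilde\beta-\beta|=O(k^{-10})$.

Locality gives $D_\xi f(\xi)=0$. Expanding the square and applying Mecke therefore yields the usual Skorokhod isometry:
$$\mathbb E\Big(\sum_{\xi\in\eta}f(\xi)-k\int f\,d\mu\Big)^2=k\int\mathbb Ef^2\,d\mu+k^2\iint\mathbb E\big[D_{\xi'}f(\xi)\,D_\xi f(\xi')\big]\,\mu(d\xi)\mu(d\xi').$$
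The function $f$ is bounded and vanishes outside a deterministic set of $\mu$-measure $O(\delta)$. Integrating in $a$ and using Lemma 4, we have for every $\xi'$
$$\int\mathbb E|D_{\xi'}f(\xi)|\,\mu(d\xi)\le Ck^{-1}\log k .$$
So the right side of the isometry is $O(k\delta\log k)$, and
$$H(R)-H^w(R)=k\gamma(u)\mathcal K\beta+O(\sqrt{k\delta\log k}).$$
Combine the three steps and divide by $k\gamma(u)$. ∎

**Proof of Theorem B.** Let $S=\{(x_i,Q_i):i\le n\}$ and $p_i=x_i+w(u_i)u_i$. By (2), for fixed real $s_i$,
$$\mathsf L_i-w(u_i)\sqrt k\ge s_i\iff\sqrt k\,\big(R^S(p_i+s_iu_i/\sqrt k,\,u_i)-w(u_i)\big)\ge s_i .$$
By Lemma 4, Proposition 6 and continuity of translations in $L^2(\mu)$, the variable on the right equals
$$-k^{-1/2}\int\psi_{p_i,u_i}\,d(\eta-k\mu)+o_{\mathbb P}(1).$$
The central limit theorem for compound Poisson vectors gives a centred Gaussian limit with covariance
$$\Sigma_{ij}=\int\psi_{p_i,u_i}\,\psi_{p_j,u_j}\,d\mu. \tag{9}$$

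Since $g$ is homogeneous of degree two, Euler's identity and (1) give $\gamma\,(w+Kw)=2$. Hence
$$\int\psi_{p,u}\,d\mu=(I+K)^{-1}(1/\gamma)(u)=w(u)/2>0 .$$
So $\Sigma_{ii}>0$, and all orthant probabilities converge. The statement about the mean is Lemma 5. ∎

In the Example, $\mathcal K=0$ and $\gamma=2/w$, and a star has at most one ray in $\Gamma$. The variance is therefore $w^2/4=\pi/(8\lambda)$.

## 5. Proof of Theorem A

### Reduction to lines

In the working scale the window is $B_\rho$, with $\rho=r/k$. Give each ray $(y,v)$ new coordinates $(q,a)$ by
$$y=(q/k)v^\perp-av,\qquad k\,dy=dq\,da .$$
Its line is $\ell=(v,q)$, and $a$ is the time at which it would reach the point $(q/k)v^\perp$. Write $R_\ell=R((q/k)v^\perp,v)$. We use three point processes on $S^1\times[-r,r]$:

- $\zeta$ consists of the lines of the rays of $\omega$ with $0<a\le R_\ell$;
- $\zeta^*$ consists of the lines of the rays of $\omega$ with $0<a\le w(v)$;
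- $\Pi$ is Poisson with intensity $\Lambda$.

Let $\operatorname{ch}(\cdot)$ denote the union of the corresponding chords of $B_r$. Then $\mathcal G_\infty\cap B_r$ has the law of $\operatorname{ch}(\Pi)$. Also, $\mathcal G_k\cap B_r=\operatorname{ch}(\zeta)$ unless $B_\rho$ contains a germ or a final tip. By stationarity, tips have intensity $km$. Hence
$$\mathbb P(\mathcal G_k\cap B_r\ne\operatorname{ch}(\zeta))\le Cr^2/k. \tag{10}$$

Let $\mathcal S$ be the set of stars having two rays with $|q|\le r$ and $a>0$, at least one of which has $a\le2T$. Both rays point into $B_\rho$ from a germ at distance at least $a$ from the origin. Their directions therefore differ by at most $2\rho/a$, and so
$$k\mu(\mathcal S)\le Cr\int_0^{2T}\mathbb P(\sigma\le2\rho/a)\,da\le C\tau_k(r). \tag{11}$$

### Upper bounds

We use the following form of Stein's method (Barbour and Brown [2]). For any point process $\zeta$ with finite mean size,
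$$d_{TV}(\zeta,\Pi)\le\sup_{|\varphi|\le1}\Big|\mathbb E\sum_{\ell\in\zeta}\varphi(\ell,\zeta-\ell)-\mathbb E\int\varphi(\ell,\zeta)\,\Lambda(d\ell)\Big|. \tag{12}$$
To see this, keep each point of $\zeta$ with probability $s$ and add an independent Poisson process of intensity $(1-s)\Lambda$. Call the result $\zeta_s$. Then $\frac d{ds}\mathbb P(\zeta_s\in A)$ is the difference in (12), with
$$\varphi(\ell,\zeta)=\mathbb P(\zeta_s+\ell\in A\mid\zeta)-\mathbb P(\zeta_s\in A\mid\zeta).$$

For $\zeta^*$, Mecke together with (11) and (12) gives $d_{TV}(\zeta^*,\Pi)\le C\tau_k(r)$. By Mecke and (8),
$$\mathbb P(\zeta\ne\zeta^*)\le\int\mathbb E|R_\ell-w(v)|\,dq\,\nu(dv)\le Cr/\sqrt k. \tag{13}$$
With (10), this proves $d_k(r)\le Cr/\sqrt k+C\tau_k(r)$.

For the other upper bound, apply (12) to $\zeta$ itself. By Mecke, the first term in (12) equals
$$\lambda\int\mathbb P(dQ)\sum_{v\in Q}\int_{-r}^r\int_0^\infty\mathbb E\big[\mathbf 1\{a\le R_\ell\}\,\varphi(\ell,\zeta^\xi-\ell)\big]\,da\,dq,$$
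where $\xi=((q/k)v^\perp-av,\,Q)$. The range $a>2T$ contributes $O(rk^{-10})$. The stars $\xi\in\mathcal S$ contribute $O(\tau_k(r))$.

In the remaining range, $\zeta^\xi-\ell=\zeta$ unless inserting $\xi$ changes whether some ray of $\eta$ contributes. By Mecke and Lemma 4, that has probability at most $Crk^{-1}\log k$. Put $\bar R_\ell=R_\ell\wedge2T$. The difference in (12) is therefore
$$\int\mathbb E\big[(\bar R_\ell-w(v))\,\varphi(\ell,\zeta)\big]\,dq\,\nu(dv)+O\big(r^2k^{-1}\log k+\tau_k(r)\big).$$
It remains to bound the expectation by $Crk^{-1}\log k$.

Replace $\varphi(\ell,\zeta)$ by $Y=\varphi(\ell,\zeta^*)$. By Lemma 3 and (13), this costs $O(\delta r/\sqrt k)$, which is small enough. By Lemma 5,
$$\mathbb E[(\bar R_\ell-w(v))Y]=\operatorname{Cov}(\bar R_\ell,Y)+O(k^{-1}\log k).$$
Both $\bar R_\ell$ and $Y$ are bounded and depend only on germs in a bounded region. For such functionals, the covariance identity [7, Chapter 20] reads
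$$\operatorname{Cov}(\bar R_\ell,Y)=k\int\int_0^1\mathbb E\big[D_\xi\bar R_\ell\;P_sD_\xi Y\big]\,ds\,\mu(d\xi),$$
where $P_s$ is the Markov operator that thins and replenishes $\eta$. Now $|D_\xi Y|\le2$, and $D_\xi Y=0$ outside a deterministic set of $k\mu$-measure $O(r)$. Lemma 4 bounds the covariance by $Crk^{-1}\log k$, as required.

### Lower bound

Let $Z$ count the rays whose tip lies in $B_{1/\sqrt k}$ and which satisfy $|L_b-w(v)|\le C_1/\sqrt k$. By Mecke, stationarity and (8), $\mathbb EZ\ge\pi m/2$ if $C_1$ is large. Also, $Z$ is at most the number of rays with $|y+w(v)v|\le(1+C_1)/\sqrt k$, so $\mathbb EZ^2\le C$. Hence $\mathbb P(Z>0)\ge c$.

Cover $B_{1/\sqrt k}$ by $Ck/r^2$ open discs of radius $\rho$. By stationarity, the interior of $B_\rho$ contains a tip with probability at least $cr^2/k$. Almost surely no other germ lies on the line of that ray. So on this event $\mathcal G_k\cap B_r$ is not a finite union of chords, and $d_k(r)\ge cr^2/k$.

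### Parts (i)–(iii)

Part (i) follows by dominated convergence, since $\sigma>0$. In (ii), $\tau_k(r)\le Cr^2/k$, and $d_k$ is nondecreasing in $r$. In (iii), $\tau_k(1)=O(k^{-1}\log k)$.

It remains to prove the lower bound in (iii). Take $Q=\{\pm U,\pm V\}$ and $r=1$, so that $w$ is constant. Let $J$ be the mean size of $\Pi$. Let $A$ be the event that there are exactly two lines and that they meet at an angle at most $\varepsilon=k^{-2/3}$. Then
$$\mathbb P(\Pi\in A)=e^{-J}J^2\varepsilon/\pi .$$

Call a ray with $|q|\le1$ *sure* if $0<a\le w-\delta$, and *possible* if $0<a\le w+\delta$. Outside an event of probability $O(k^{-10})$, all sure rays contribute to $\zeta$, and only possible rays do. The relevant sets of stars have the following $k\mu$-measures.

- Stars with a possible ray have measure at most $J+O(\delta)$.
- Stars with exactly one possible ray, which is sure, have measure $J+O(\delta)$, by (11). The direction of that ray is uniform, by rotation invariance.
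- Stars with exactly two possible rays, both sure and at an angle at most $\varepsilon$, have measure at least $ck^{-1}\log k$.

For the last item, take the stars with $\pi k^{-1/3}\le|y|\le w/2$ whose directions $U,V$ both point into $B_{1/k}$. Their measure is at least $ck\int(k|y|)^{-2}dy$, integrated over this annulus.

Consequently
$$\mathbb P(\zeta\in A)\ge e^{-J-O(\delta)}\big((J-O(\delta))^2\varepsilon/\pi+ck^{-1}\log k\big)-O(k^{-10}).$$
Since $\varepsilon\delta=o(1/k)$, this exceeds $\mathbb P(\Pi\in A)$ by at least $c'k^{-1}\log k$. The event $A$ is almost surely determined by the union of the chords, so (10) completes the proof. ∎

## 6. Ergodic germs: proof of Theorem C

Now $\Phi$ is ergodic and $r$ is fixed. We keep the notation $\zeta^*$ and the coordinates $(q,a)$ of Section 5. The mean ergodic theorem [3, Section 12.2] gives
$$\frac1k\sum_{y\in k^{-1/2}\Phi}f(y)\to\lambda\int f\qquad\text{in }L^1 \tag{14}$$
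for indicators of rectangles. By Campbell's formula, (14) extends to all $f\in L^1(\mathbb R^2)$, uniformly on compact subsets of $L^1$.

### Removing the interaction

**Lemma 7.** For every law of $Q$, $\mathbb P(\mathcal G_k\cap B_r\ne\operatorname{ch}(\zeta^*))\to0$.

*Proof.* By (14) and a variance bound for the independent marks, $k^{-1}\omega\to dy\,\nu(dv)$ vaguely in probability. Passing to subsequences, we may assume almost sure convergence.

Let $f$ be continuous and let $(x_k,u_k,s_k)\to(x,u,s)$. Let $I_k$ and $I$ be the indicators of the sets of rays counted by $N^f_{(x_k,u_k)}(s_k)$ and $N^f_{(x,u)}(s)$. Their supports lie in one compact set. For almost every $b=(y,v)$, we have $I_k(b_k)\to I(b)$ whenever $b_k\to b$. This is clear if $v\ne\pm u$. If $v=\pm u$ and $y\notin x+\mathbb Ru$, the indicators are eventually zero.

The extended continuous mapping theorem now gives $k^{-1}N^f_{(x_k,u_k)}(s_k)\to F_f(u,s)$. Thus the convergence is locally uniform in $(x,u,s)$. By (5) and Lemma 2, for each small $\varepsilon$, with probability tending to one,
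$$|R(p,u)-w(u)|\le\varepsilon\qquad\text{for all }p\in B_1,\ u\in S^1 .$$

On this event, (2) shows that $\mathcal G_k\cap B_r=\operatorname{ch}(\zeta^*)$, unless some ray with $|q|\le r$ has $|a|\le\rho$ or $|a-w(v)|\le\varepsilon+\rho$. By Campbell's formula, the expected number of such rays is $O(\varepsilon+\rho)$. ∎

### An incidence estimate

We use the following result.

**Theorem (Guth–Solomon–Wang [6, Theorem 1.1]).** Let $1\le W\le\varrho^{-1}$. Let $\mathbb T$ be a set of $\asymp W^2$ tubes of size $\varrho\times1$ in the unit square, with $O(1)$ tubes in each $W^{-1}\times1$ rectangle. If $j>\max(1,\varrho^{1-\varepsilon}\#\mathbb T)$, then at most $C_\varepsilon\varrho^{-\varepsilon}(\#\mathbb T)^2j^{-3}$ of the $\varrho$-discs centred in $\varrho\mathbb Z^2$ meet $j$ or more tubes.

We need its dual form. Distances between lines are measured by direction and signed distance from the origin.

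**Dual form.** Fix $A\ge1$ and $\varepsilon\in(0,1/3)$. Let $P\subset B_A$ be $(A\sqrt k)^{-1}$-separated. Let $\varrho\ge1/k$ be sufficiently small, and let $j\ge k\varrho^{2/3}$. Suppose $\mathcal L$ is a $\varrho$-separated family of lines, each passing within $A\varrho$ of at least $j$ points of $P$. Then
$$\#\mathcal L\le C\varrho^{-\varepsilon}k^2j^{-3}. \tag{15}$$

Indeed, if $\varrho\ge k^{-1/2}$, each such strip contains at most $Ck\varrho<j$ points, so $\mathcal L$ is empty. Otherwise, enlarge $P$ to a separated set of $\asymp k$ points. Split $\mathcal L$ into boundedly many classes and rotate, so that the slopes lie in $[0,1]$. Send the point $(y_1,y_2)$ to the line $t=y_2-y_1s$, and send the line with slope $s$ and intercept $t$ to the point $(s,t)$. After a bounded rescaling, the theorem applies with $W\asymp\sqrt k$. Its condition on $j$ holds because $j\ge k\varrho^{2/3}\ge\varrho^{-1/3}$.

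### Equidistribution in thin strips

**Lemma 8.** Let $\nu'$ be a measure on $S^1$ giving mass $O(s^\alpha)$ to arcs of length $s$, where $1/3<\alpha<1$. Let $P\subset B_A$ be $(A\sqrt k)^{-1}$-separated. Let $\phi_1,\phi_2$ be smooth and supported in $[-A,A]$, with $\int\phi_1=0$. Put
$$f_{y,v}(p)=\frac1{k\varrho}\,\phi_1\Big(\frac{(y-p)\cdot v^\perp}\varrho\Big)\,\phi_2((p-y)\cdot v).$$
Then, for all sufficiently small $\varrho\ge1/k$,
$$\Big\|\sum_{y\in P}\int f_{y,v}\,\nu'(dv)\Big\|_{L^1(\mathbb R^2)}\le C\varrho^{(\alpha-1/3)/2},$$
with constants independent of $P$, $k$ and $\varrho$.

*Proof.* Call $(y,v)$ *rich* if the line $y+\mathbb Rv$ passes within $2A\varrho$ of at least $k\varrho^{2/3}$ points of $P$. Otherwise call it *poor*. Note that $\|f_{y,v}\|_1\le C/k$ and $\#P\le Ck$.

*Rich pairs.* Take a maximal $\varrho$-separated family of lines meeting $B_A$. The line of a rich pair $(y,v)$ is within $\varrho$ of a member of this family. That member passes within $C\varrho$ of at least $k\varrho^{2/3}$ points of $P$, including $y$. For a given member and a given $y$, the possible $v$ have $\nu'$-measure $O(\varrho^\alpha)$. Apply (15), with a larger $A$, and sum over dyadic $j\ge k\varrho^{2/3}$. The rich pairs contribute at most
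$$\frac Ck\,\varrho^\alpha\sum_jj\,\varrho^{-\varepsilon}k^2j^{-3}\le\frac{C\varrho^{\alpha-1/3-\varepsilon}}{k\varrho}.$$
Take $\varepsilon=(\alpha-1/3)/2$ and use $k\varrho\ge1$.

*Poor pairs.* We use almost orthogonality of different directions, as in the high-frequency argument of [6]. Let $Y_v$ be the sum of $f_{y,v}$ over those $y$ with $(y,v)$ poor. At any point, fewer than $k\varrho^{2/3}$ of these terms are nonzero. Hence
$$\|Y_v\|_\infty\le C\varrho^{-1/3},\qquad\|Y_v\|_1\le C .$$
Define $\tilde Y_v$ by replacing $\phi_1$ with its compactly supported primitive. Then $Y_v=-\varrho\,\partial_{v^\perp}\tilde Y_v$, where $\partial$ denotes a directional derivative in $p$. The same two bounds hold for $\tilde Y_v$, $\partial_v\tilde Y_v$ and $\partial_vY_v$.

If $[v,v']\ne0$, write $v^\perp=c_1v+c_2v'$ with $|c_i|\le1/[v,v']$. Integration by parts gives
$$\langle Y_v,Y_{v'}\rangle=-\varrho c_1\langle\partial_v\tilde Y_v,Y_{v'}\rangle+\varrho c_2\langle\tilde Y_v,\partial_{v'}Y_{v'}\rangle .$$
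Together with the trivial bound, this shows
$$|\langle Y_v,Y_{v'}\rangle|\le C\varrho^{-1/3}\min(1,\varrho/[v,v']).$$
Since $\alpha<1$, the integral of the minimum against $\nu'\otimes\nu'$ is $O(\varrho^\alpha)$. So $\|\int Y_v\,\nu'(dv)\|_2^2\le C\varrho^{\alpha-1/3}$. The support is bounded, and Cauchy–Schwarz finishes the proof. ∎

**Lemma 9.** Assume the hypothesis of Theorem C(i). For every $G\in L^1(\nu\otimes dq\otimes da)$,
$$\mathbb E\Big[\sum_{b\in\omega}G(v,q,a)\,\Big|\,\Phi\Big]\to\int G\,d\nu\,dq\,da\qquad\text{in }L^1 .$$

*Proof.* By Campbell's formula, the left side has $L^1$ norm at most $\|G\|_1$. We make two reductions.

First, the set where $\nu$ has lower local dimension at most $1/3$ has Hausdorff dimension at most $1/3$ [5, Proposition 4.9]. It is therefore $\nu$-null. Hence the sets
$$E_j=\{v:\nu(B(v,s))\le js^{1/3+1/j}\text{ for all }s\le1\},\qquad j\ge2,$$
increase to a set of full measure. By linearity and density, we may take $G=\mathbf 1_E(v)\phi(q)\phi_2(a)$, with $E\subset E_j$ and $\phi,\phi_2\in C_c^\infty$. Then $\nu'=\nu|_E$ satisfies the hypothesis of Lemma 8.

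Second, delete the points of $\Phi$ that have another point within a small fixed distance. What remains is stationary and ergodic. The deleted points have arbitrarily small intensity, so their contribution is arbitrarily small in $L^1$, uniformly in $k$. We may therefore assume that $\Phi$ is uniformly separated.

Now put
$$Z_\varrho(p)=\frac1{\lambda k\varrho}\sum_{y\in k^{-1/2}\Phi}\int\phi\Big(\frac{(y-p)\cdot v^\perp}\varrho\Big)\phi_2((p-y)\cdot v)\,\nu'(dv).$$
The conditional expectation in the lemma is $Z_{1/k}(0)$. For $p\in B_1$ and $\varrho\le1$, only germs in a fixed disc contribute. Up to the factor $1/\lambda$, the difference $Z_\varrho-Z_{2\varrho}$ has the form in Lemma 8, with $\phi_1(q)=\phi(q)-\frac12\phi(q/2)$. By stationarity,
$$\mathbb E|Z_\varrho(0)-Z_{2\varrho}(0)|=\frac1\pi\,\mathbb E\int_{B_1}|Z_\varrho-Z_{2\varrho}|\le C\varrho^{(\alpha-1/3)/2}.$$

Fix a small $\varepsilon$, and choose $\varrho_k\in[\varepsilon,2\varepsilon)$ of the form $2^i/k$. Summing over the dyadic scales gives
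$$\mathbb E|Z_{1/k}(0)-Z_{\varrho_k}(0)|\le C\varepsilon^{(\alpha-1/3)/2}.$$
By the uniform version of (14), $Z_{\varrho_k}(0)\to\int G$ in $L^1$. Let $\varepsilon\to0$. ∎

### Proof of Theorem C(i)

Let $f\ge0$ be continuous on $S^1\times[-r,r]$. Given $\Phi$, the stars are independent, so
$$\mathbb E\big[e^{-\zeta^*(f)}\mid\Phi\big]=\prod_y(1-e_y).$$
Here $1-e_y$ is the conditional Laplace transform of the contribution of the star at $y$.

A germ $y=x/\sqrt k$ sees $B_\rho$ under an angle $O(r/(\sqrt k|x|))$. Almost surely $0\notin\Phi$, and $\nu$ has no atoms. Hence $\max_ye_y\to0$ almost surely.

Take $G=(1-e^{-f(v,q)})\mathbf 1\{|q|\le r,\ 0<a\le w(v)\}$. The sum $\sum_ye_y$ differs from the conditional expectation in Lemma 9 only through stars that contribute at least two lines. By Campbell's formula and (11), the difference is $O(\tau_k(r))=o(1)$ in $L^1$. Therefore
$$\mathbb Ee^{-\zeta^*(f)}\to\exp\Big(-\int(1-e^{-f})\,d\Lambda\Big),$$
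so $\zeta^*$ converges in law to $\Pi$. The map $\operatorname{ch}$ is continuous for the Hausdorff metric, with the empty set as an isolated point. Lemma 7 completes the proof. ∎

### Proof of Theorem C(ii)

We adapt the Cantor construction from the standard proof of Jarník's theorem [5, Section 10.3]. Let $\mathcal F_N$ be the set of fractions in $[0,1]$ with denominator at most $N$. It is $N^{-2}$-separated. By the classical equidistribution of Farey fractions, a fixed interval $I\subset[0,1]$ contains $(3/\pi^2+o(1))|I|N^2$ of them.

Fix exponents $0<\alpha_j\uparrow1/3$ with $\alpha_j<1/3$. Start with $[0,1]$, of length $s_0=1$ and mass $m_0=1$. At stage $j$, choose a large $N_j$. Inside each current interval, keep $\lceil s_{j-1}N_j^2/4\rceil$ disjoint closed intervals of length
$$s_j=j^{-2}N_j^{-6},$$
centred at points of $\mathcal F_{N_j}$. Share the mass equally, so that each new interval has mass
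$$m_j\le\frac{4m_{j-1}}{s_{j-1}N_j^2}.$$
Since $6\alpha_j<2$, we can take $N_j$ so large that $m_j\le s_j^{\alpha_j}$.

Fix $\alpha<1/3$. Then $m_j\le C_\alpha s_j^\alpha$ for all $j$. An interval of length $s\in[s_j,s_{j-1})$ meets at most $2sN_j^2+1$ intervals of stage $j$. Under the limiting measure, its mass is therefore at most
$$8m_{j-1}s/s_{j-1}+m_j\le9C_\alpha s^\alpha .$$
So this measure vanishes on sets of dimension less than $1/3$. Let $U$ be a unit vector whose slope has this law, and let $Q=\{\pm U\}$.

Take $k=n_j^2$ with $n_j=jN_j^3$, and view the model at the scale of the shifted lattice $\Phi$. If $\zeta^*$ is nonempty, then some segment of length at most $Tn_j$, starting at a point of $\Phi$, comes within $r/n_j$ of the origin. Its slope is within $s_j$ of a fraction in $\mathcal F_{N_j}$. The line through the same point of $\Phi$ with that rational slope then passes within
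$$\frac r{n_j}+Tn_js_j=\frac{r+T}{jN_j^3}$$
of the origin.

For each fraction, the lines of that slope through $\Phi$ are equally spaced, at least $1/(2N_j)$ apart, and uniformly shifted. A union bound gives
$$\mathbb P(\zeta^*\ne\emptyset)\le(N_j^2+1)\cdot4N_j\cdot\frac{r+T}{jN_j^3}\to0 .$$
By Lemma 7, $\mathbb P(\mathcal G_k\cap B_r=\emptyset)\to1$ along this subsequence. ∎
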